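\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\X}{\overline{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\NW}{NW}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Complete intersection points of Schubert varieties]{A numerical criterion for complete intersection points of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Schubert variety in the flag variety of $GL_n$ is a local complete intersection at a torus-fixed point if and only if its Kostant--Kumar polynomials along the corresponding Bruhat interval are products of linear forms. This is a complete intersection counterpart of Kumar's criteria for smoothness and rational smoothness, and it provides a characterization of the kind suggested by \'Ulfarsson and Woo. As consequences, a matrix Schubert variety is a complete intersection exactly when its double Schubert polynomial splits into linear factors, and a Richardson variety that supports a torus-stable local complete intersection scheme is itself a local complete intersection.
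\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of any characteristic. For $w\in S_n$, let $\X_w$ be Fulton's matrix Schubert variety \cite{Ful92}, and let $\Omega_w=B_-\backslash(\X_w\cap GL_n)$ be the corresponding Schubert variety. It has codimension $\ell(w)$ in the flag variety, and its fixed points under the diagonal torus $T$ are the permutations $v\ge w$. The equivariant class of $\Omega_w$ restricts at $v$ to the {\bf Kostant--Kumar polynomial}
\[
\xi_w(v)=\Sch_w(t_{v(1)},\dots,t_{v(n)};\,t_1,\dots,t_n),
\]
where $\Sch_w(x;y)$ is the double Schubert polynomial \cite{KK86,Bil99}. We say that a polynomial {\bf splits} if it is a nonzero constant times a product of linear forms over $\mathbb C$.

Kumar \cite{Kum96} discovered that these polynomials detect singularities. Over $\mathbb C$, the variety $\Omega_w$ is smooth at $v$ if and only if $\xi_w(v)$ is a certain explicit product of roots. It is rationally smooth at $v$ if and only if the analogous equality holds up to a scalar at every $u$ with $w\le u\le v$. This paper gives a criterion of the second type for local complete intersection (lci) points.

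\subsection{Complete intersection points}
Hsiao \cite[Theorem 5.2]{Hsi13} determined which matrix Schubert varieties are complete intersections. Gao and Yong \cite{GY24} later found minimal generators for all Schubert determinantal ideals. \'Ulfarsson and Woo \cite{UW13} characterized by pattern avoidance the Schubert varieties that are lci everywhere. For those varieties they obtained a product formula for the Kostant--Kumar polynomial at the Borel-fixed point, and they pointed out that it suggests a characterization of lci points in the style of Kumar. Our main result is such a characterization, valid at every point of every $\Omega_w$.

\begin{theorem}\label{main}
Let $w\le v$ in $S_n$. The following conditions are equivalent:
\begin{enumerate}
\item $\Omega_w$ is lci at $v$;
\item $\xi_w(u)$ splits for every $u$ with $w\le u\le v$.
\end{enumerate}
Thus the irreducible components of the non-lci locus of $\Omega_w$ are the $\Omega_u$, where $u\ge w$ is minimal such that $\xi_w(u)$ does not split.
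\end{theorem}

The implication $(1)\Rightarrow(2)$ comes from the Koszul complex. The converse is the substance of the theorem, since Hilbert series do not usually recognize complete intersections \cite{Sta78}. They do so for Koszul algebras \cite{BD21}, but the rings here have equations of arbitrarily high degree. The theorem also becomes false if one keeps only the standard grading of a matrix Schubert variety, or if $GL_n$ is replaced by $G_2$ (Example~\ref{ex}).

\subsection{Consequences}
Condition (2) does not involve $K$, so the non-lci locus is the same in all characteristics. For matrix Schubert varieties one polynomial is enough.

\begin{corollary}\label{corMSV}
$\X_w$ is a complete intersection if and only if $\Sch_w(x;y)$ splits.
\end{corollary}

Together with \cite[Theorem 5.2]{Hsi13}, this lists the double Schubert polynomials that split. Factorizations of single Schubert polynomials into key polynomials are studied in \cite{HMS26}.

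\begin{corollary}\label{corR}
For a Schubert or Richardson variety $Y$ in the flag variety of $GL_n$, the following conditions are equivalent:
\begin{enumerate}
\item $Y$ is lci;
\item $Y$ is the support of a $T$-stable lci closed subscheme;
\item the restriction of the equivariant class of $Y$ to each fixed point of $Y$ splits.
\end{enumerate}
\end{corollary}

We do not know whether the splitting of the single polynomial $\xi_w(v)$ implies (1) of Theorem~\ref{main} for every $v$.

\subsection{Outline}
The proof uses none of the classifications above. By induction, we may work on a transverse slice that is lci away from the origin. We then try to match its minimal equations with distinct linear factors of $\xi_w(v)$, of which there are only $\ell(w)$. Equations that come from a smaller slice are matched by induction on $n$, and the remaining ones turn out to have a very restricted form.

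Section~\ref{KL} describes the slices and their equations, and Section~\ref{mult} treats their multidegrees. The remaining equations are analyzed in Section~\ref{full}. Section~\ref{proof} contains the proofs of the results above and some examples.

\section{Kazhdan--Lusztig varieties}\label{KL}

Fix $w\le v$ in $S_n$. The positions $(i,v(i))$ will be called {\bf dots}. Write $a\succ b$ if the dot $a$ lies strictly northeast of the dot $b$, and let
\[
S=K[z_{ab}\mid a\succ b],\qquad \deg z_{ab}=t_a-t_b,
\]
where $t_a=t_j$ if $a$ lies in column $j$. Let $\m$ be the ideal generated by the variables. Let $Z$ be the $n\times n$ matrix with $1$ at each dot, with $z_{ab}$ in the row of $a$ and the column of $b$, and with $0$ elsewhere. We label the rows and columns of $Z$ by dots.

A {\bf corner} is a pair $P=(p,q)$ with $0\le p,q\le n$. Put
\begin{align*}
\NW(P)&=\{\text{dots }(i,j)\mid i\le p,\ j\le q\},\\
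\NE(P)&=\{\text{dots }(i,j)\mid i\le p,\ j> q\},\\
\SW(P)&=\{\text{dots }(i,j)\mid i> p,\ j\le q\}.
\end{align*}
The set $\NE(P)$ is upward closed for $\succ$, and $a\succ b$ for all $a\in\NE(P)$ and $b\in\SW(P)$. Let $r_P(w)$ be the rank of the upper left $p\times q$ submatrix of $w$, and set $d(P)=r_P(w)-r_P(v)\ge0$. Then
\begin{equation}\label{d}
d(P)=|\NE(P)|-|\{i\le p\mid w(i)>q\}|.
\end{equation}
We call $P$ a {\bf hole} if $d(P)=0$.

A {\bf path} from $a$ to $b$ is a monomial $z_{ac_1}z_{c_1c_2}\cdots z_{c_lb}$ with $l\ge0$; the path from $a$ to $a$ is $1$. The block of $Z$ indexed by $\NW(P)$ is unipotent. Let $M^P$ be its Schur complement in the upper left $p\times q$ submatrix of $Z$. The rows of $M^P$ are indexed by $\NE(P)$, its columns by $\SW(P)$, and its entries are
\begin{equation}\label{entry}
m^P_{ab}=z_{ab}-\sum_{c\in\NW(P)}\pi^P_{ac}\,z_{cb}.
\end{equation}
Here $\pi^P_{ac}\in\m$ is a signed sum of the paths from $a$ to $c$ through $\NW(P)$, and $z_{cb}=0$ unless $c\succ b$. The minor of $M^P$ with rows $A$ and columns $B$ is denoted $[A|B]_P$; its sign will not matter. It equals the minor of $Z$ with rows $A\cup\NW(P)$ and columns $B\cup\NW(P)$, and
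\[
\deg\,[A|B]_P=\sum_{a\in A}t_a-\sum_{b\in B}t_b .
\]
Two different degrees of this form are never proportional, because $a\succ b$ for all $a\in A$ and $b\in B$.

We call $[A|B]_P$ a {\bf defining minor} if its size is $d(P)+1$. Let $I$ be the ideal generated by all defining minors, let $R=S/I$, and let $N=N_{w,v}=\operatorname{Spec}R$ be the {\bf Kazhdan--Lusztig variety}. For a closed point $z\in N$ with maximal ideal $\m_z\subset S$, put
\[
V(z)=I/\m_zI .
\]
A defining minor is {\bf minimal} if it is nonzero in $V(0)=I/\m I$. The following facts are standard; see \cite[Lemma A.4]{KL79} and \cite{Ful92,KM05,WY08,WY12}.

\begin{theorem}\label{facts}
\begin{enumerate}
\item $I$ is prime of height $\ell(w)$, the ring $R$ is Cohen--Macaulay, and its multidegree is $\xi:=\xi_w(v)\neq0$.
\item The multiplication map $B_-\times\operatorname{Spec}S\times B\to GL_n$ is smooth, and the scheme-theoretic preimage of $\X_w$ is $B_-\times N\times B$.
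\item Each point of $N\setminus\{0\}$ lies in $B_-uB$ for some $u$ with $w\le u<v$.
\end{enumerate}
\end{theorem}

In this theorem $B_-$ and $B$ are the lower and upper triangular groups. By (2) and Nakayama's lemma, $\Omega_w$ is lci at $v$ if and only if $I$ is generated by $\ell(w)$ homogeneous elements. Transposition replaces $(w,v)$ by $(w^{-1},v^{-1})$, reverses $\succ$, and exchanges $\NE$ with $\SW$. We use this symmetry freely.

For $a\succ b$, let $\eps_{ab}$ be the point where $z_{ab}=1$ and all other variables vanish. The pair $(a,b)$ is {\bf live} if $\eps_{ab}\in N$. It is a {\bf cover} if no dot $c$ satisfies $a\succ c\succ b$. A corner $P$ {\bf separates} $(a,b)$ if $a\in\NE(P)$ and $b\in\SW(P)$.

\begin{lemma}\label{paths}
\begin{enumerate}
\item A monomial of degree $\sum_{i=1}^l(t_{a_i}-t_{b_i})$, where $a_i\ne b_j$ for all $i,j$, is a product of $l$ paths joining the $a_i$ to the $b_j$ in some order.
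\item A pair $(a,b)$ is live if and only if no hole separates it. In that case $(a,c)$ is live whenever $a\succ c\succ b$.
\item If $z_{ab}\notin I$, then there is a live cover $(a,c)$.
\item The part of $I$ of degree $t_a-t_b$ is spanned by products $\pi\, m^H_{cc'}\,\pi'$, where $H$ is a hole, $\pi$ is a path from $a$ to $c$, and $\pi'$ is a path from $c'$ to $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the decomposition of an integral flow on an acyclic graph into paths.

For (2), the matrix $M^P(\eps_{ab})$ has rank one if $P$ separates $(a,b)$, and is zero otherwise. Moreover, a corner separating $(a,c)$ also separates $(a,b)$.

For (3), choose $c$ maximal with $z_{ac}\notin I$. Every other path from $a$ to $c$ lies in $I$, so no hole separates $(a,c)$ by \eqref{entry}. Thus $(a,c)$ is live, and it is a cover by (2) and maximality.

For (4), each term of a minor of size $k$ of $M^{(p,q)}$ is a product of $k$ paths, each passing from the first $p$ rows to the remaining rows. A monomial of degree $t_a-t_b$ is a single path and does so at most once. Hence only defining minors of size one contribute in this degree.
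\end{proof}

The next lemma is a local analogue of the shifting lemma of Gao and Yong \cite{GY24}.

\begin{lemma}\label{shift}
Let $g=[A|B]_P$ be minimal. Suppose that $s\in A$, $e\in\NE(P)\setminus A$, and $s\succ e$. Then $f=[(A\setminus s)\cup e\,|\,B]_P$ is minimal.
\end{lemma}

\begin{proof}
Let $I_w$ be the ideal of $\X_w$. The restriction map $I_w/\m_vI_w\to V(0)$ is surjective, and the two spaces have the same dimension by Theorem~\ref{facts}(2). So we may regard $f$ and $g$ as minors of the generic $n\times n$ matrix and compute in $I_w/\m_vI_w$.

Add row $s$ to row $e$, and subtract column $e$ from column $s$. Since $s\succ e$, this operation preserves $\X_w$ and fixes $v$. It sends $f$ to $f\pm g$, because $f$ uses row $e$ but uses neither row $s$ nor column $s$. Thus $f\in\m_vI_w$ would imply $g\in\m_vI_w$.
\end{proof}

\begin{lemma}\label{compare}
Let $P=(p,q)$ and $Q=(p',q')$ with $p'\le p$ and $q'\ge q$. There are matrices $C,C'$ over $S$ with $C'M^P=M^QC$, such that modulo $\m$ the matrix $C'$ is the projection $K^{\NE(P)}\to K^{\NE(Q)}$ and $C$ is the inclusion $K^{\SW(P)}\to K^{\SW(Q)}$.
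\end{lemma}

\begin{proof}
Take the Schur complement in $Z$ of the block $\NW(P)\cap\NW(Q)$, and let $U$ be its submatrix with rows $\NE(P)$ and columns $\SW(Q)$. The remaining pivots of $P$ lie in $\SW(Q)$, and eliminating them gives $M^P=UC$. The remaining pivots of $Q$ lie in $\NE(P)$, and eliminating them gives $M^Q=C'U$.
\end{proof}

At an lci point, the Laplace relations among minors yield relations among rows.

\begin{lemma}\label{rows}
Let $(c,c')$ be a live cover such that $N$ is lci at $\eps=\eps_{cc'}$, and put $y=z_{cc'}$. Let $k=d(P)+1$, and take $D\subseteq\NE(P)$ and $B\subseteq\SW(P)$ with $|D|=k+1$ and $|B|=k$. For $a\in D$ put
\[
\Delta_a=[D\setminus a\,|\,B]_P,\qquad \rho_a=(m^P_{ab})_{b\in B}\in R^k .
\]
If $\Delta_{a_0}$ is nonzero in $V(\eps)$, then for some $l\ge1$ there is a relation
\[
\sum_{a\in D}h_a\rho_a=0,\qquad h_{a_0}=y^l,
\]
in which $h_a\in R$ is homogeneous of degree $l\deg y+t_{a_0}-t_a$.
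\end{lemma}

\begin{proof}
The module $I/I^2$ is free at $\eps$, and $\Hom_S(I,R)$ is graded and commutes with localization. Hence some homogeneous $\psi\colon I\to R$ satisfies $\psi(\Delta_{a_0})(\eps)\ne0$. The degree of $\psi(\Delta_{a_0})$ must be $l\deg y$ for some $l\ge0$. As $(c,c')$ is a cover, $y^l$ is the only monomial of that degree. After multiplying $\psi$ by a scalar multiple of $y$, we have $\psi(\Delta_{a_0})=y^l$ with $l\ge1$. Now apply $\psi$ to the identities $\sum_{a\in D}\pm m^P_{ab}\Delta_a=0$ for $b\in B$, whose signs do not depend on $b$.
\end{proof}

\section{Multidegrees and faces}\label{mult}

We refer to \cite[Chapter 8]{MS05} for multidegrees and to \cite{EG98} for equivariant Chow groups.

\begin{lemma}\label{euler}
Let $N$ be lci at $z$, and let $f_1,\dots,f_{\ell(w)}$ be defining minors that form a basis of $V(z)$.
\begin{enumerate}
\item If $z=0$, then $\xi=\prod_i\deg f_i$.
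\item If $z=\eps_{ab}$, then $\xi\equiv\prod_i\deg f_i$ modulo $t_a-t_b$, and no $\deg f_i$ vanishes modulo $t_a-t_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict the $K$-polynomial of $R$ to the stabilizer of $z$ in $T$. The result is the alternating sum of the characters of $\Tor^S_j(R,S/\m_z)=\bigwedge^jV(z)$. Comparing terms of order $\ell(w)$ gives both formulas. Finally, a defining minor whose degree is a multiple of $t_a-t_b$ would come from a hole separating $(a,b)$, and there is none.
\end{proof}

Call a dot $a$ a {\bf source} if $z_{ca}\in I$ for all $c\succ a$, and a {\bf sink} if $z_{ac}\in I$ for all $c\prec a$. In particular, maximal dots are sources and minimal dots are sinks. For a source or sink $a$, let $S_a\subseteq S$ be generated by the variables that do not involve $a$. Put $I_a=I\cap S_a$ and $N_a=\operatorname{Spec}S_a/I_a$, and let $\xi_a$ be the multidegree of $S_a/I_a$. We call $N_a$ a {\bf face} of $N$.

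\begin{lemma}\label{face}
Let $a$ be a source or a sink.
\begin{enumerate}
\item $N_a$ is the locus in $N$ where all variables involving $a$ vanish. It is a Kazhdan--Lusztig variety for $S_{n-1}$.
\item For $z\in N_a$, the part of $V(z)$ of $t_a$-degree zero is $I_a\otimes_{S_a} S/\m_z$.
\item If $N$ is lci away from the origin, then so is $N_a$.
\item If $\xi$ splits, then $\xi_a$ splits and divides $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may assume that $a$ is a source.

(1) The coefficient of $t_a$ gives a nonnegative grading of $R$ whose part of degree zero is $S_a/I_a$. This proves the first assertion. Deleting the row and column of $a$ identifies $N_a$ with a subset of the slice for a permutation in $S_{n-1}$. This subset is defined by upper bounds on the ranks of upper left submatrices, so it is a finite union of Kazhdan--Lusztig varieties. Since $I_a$ is prime, it is a single one.

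(2) A monomial of $t_a$-degree zero that involves $a$ is divisible by some $z_{ca}z_{ac'}$, so it lies in $\m_zI$. Thus $I_a$ spans the degree zero part of $V(z)$. Setting the variables involving $a$ equal to zero gives the inverse map.

(3) The restriction of $I/I^2$ to $N_a\setminus\{0\}$ is locally free. By (2), the fibers of $I_a/I_a^2$ there are those of a direct summand. Their dimension is therefore constant, and it is $\hgt I_a$ at a general point.

(4) We claim that the leading coefficient of $\xi$, as a polynomial in $t_a$, is a nonzero scalar multiple of $\xi_a$. The claim implies that $\xi_a$ is, up to a scalar, the product of those linear factors of $\xi$ that do not involve $t_a$.

Let $m$ be the number of variables $z_{ac}$. Then $N\subseteq\operatorname{Spec}S_a\times\mathbb A^m$, and $\xi=\eta\prod_{c\succ a}(t_c-t_a)$, where $\eta$ is the multidegree for this smaller embedding. Let $\eta_j t_a^j$ be the leading term of $\eta$ in $t_a$. We have $j\le m$, because a multidegree is a sum of products of the degrees of distinct variables.

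Let $\overline N$ be the closure of $N$ in $\operatorname{Spec}S_a\times\mathbb P^m$, and let $\varphi$ be the first projection. We work equivariantly for the subtorus $t_a=0$. Since $N$ is stable under scaling $\mathbb A^m$, the class of $\overline N$ is $\eta$ with $t_a$ replaced by the hyperplane class $h$. Hence the first nonzero member of the sequence $\varphi_*(h^i[\overline N])$, $i\ge0$, is $\eta_j$. On the other hand, $\overline N$ maps onto $N_a$. So this sequence vanishes for $i<\dim N-\dim N_a$, and its next member is $\xi_a$ times the degree of a general fiber. This proves the claim.
\end{proof}

\section{Generators that lie on no face}\label{full}

Throughout this section we assume:
\begin{itemize}
\item[(H1)] $N$ is lci away from the origin;
\item[(H2)] for every source or sink $a$, the ideal $I_a$ is a complete intersection and $\xi_a$ divides $\xi$.
\end{itemize}
Fix a minimal generating set $\G$ of $I$ consisting of defining minors. Call a minor $[A|B]_P$, or its degree, {\bf full} if $A\cup B$ contains every source and every sink. In that case every maximal dot lies in $A$, and every minimal dot lies in $B$. By (H2) and Lemmas~\ref{euler}(1) and~\ref{face}(2),
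\begin{equation}\label{nonfull}
\text{if $\G$ has $r$ members of degree $\mu$ and $\mu$ is not full, then $\mu^r$ divides $\xi$.}
\end{equation}
The following lemma is the main step of the paper.

\begin{lemma}\label{key}
Let $g=[A|B]_P$ be a full minimal minor of size $k\ge2$. Then $A=\NE(P)$ and $B=\SW(P)$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first equality. Suppose that $e\in\NE(P)\setminus A$, and choose a maximal dot $s\succeq e$. Then $s\in A$, so $s\succ e$. Put
\[
A'=(A\setminus s)\cup e,\qquad f=[A'|B]_P .
\]
By Lemma~\ref{shift}, $f$ is minimal. It lies in $I_s$, so $\deg f$ divides $\xi$ by \eqref{nonfull}. For $c\in\NE(P)$ write $\rho_c=(m^P_{cb})_{b\in B}\in R^k$. Observe that
\begin{equation}\label{star}
\rho_s\notin\sum_{c\in\NE(P)}\m\rho_c .
\end{equation}
Otherwise $g$ would be an $\m$-linear combination of defining minors plus a determinant with one row in $I$. Since $k\ge2$, this would give $g\in\m I$.

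\smallskip\noindent
{\it Step 1: $z_{cc'}\in I$ whenever $c\notin\NE(P)$.}
If not, Lemma~\ref{paths}(3) gives a live cover $(c,c')$ with $c\notin\NE(P)$. Put $y=z_{cc'}$. The point $\eps_{cc'}$ lies on $N_s$. As $f$ is a minimal generator of the complete intersection $I_s$, it is nonzero in $V(\eps_{cc'})$ by Lemma~\ref{face}(2). Lemma~\ref{rows}, with $D=A\cup e$ and $a_0=s$, gives
\[
y^l\rho_s+\sum_{a\in A'}h_a\rho_a=0,\qquad \deg h_a=l(t_c-t_{c'})+t_s-t_a .
\]
There is no path from $c$ to $a\in A'$, because $\NE(P)$ is upward closed. By Lemma~\ref{paths}(1), each monomial of $h_a$ is therefore $y^l$ times a path from $s$ to $a$. Cancelling $y^l$ in the domain $R$ contradicts \eqref{star}.

By Step 1 and \eqref{entry}, we have $\rho_c=(z_{cb})_{b\in B}$ in $R^k$. More generally, if $Q$ is a corner with $B\subseteq\SW(Q)$, and $c\in\NE(Q)\cap\NE(P)$, then
\begin{equation}\label{otherrow}
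(m^Q_{cb})_{b\in B}=\rho_c-\sum_{c'\in\NW(Q)\cap\NE(P)}\pi^Q_{cc'}\,\rho_{c'}\quad\text{in }R^k .
\end{equation}

\smallskip\noindent
{\it Step 2: choice of an lci point.}
By \eqref{star}, $z_{sb}\notin I$ for some $b\in B$. Choose a maximal dot $a$ among those satisfying
\[
a\in\NE(P)\cup\{b\},\qquad s\succ a\succeq b,\qquad z_{sa}\notin I .
\]
Every path from $s$ to $a$ other than $z_{sa}$ lies in $I$. This follows from maximality if its second vertex is in $\NE(P)$, and from Step 1 otherwise. So no hole separates $(s,a)$, and $(s,a)$ is live. If $a\in\NE(P)$, then $(s,a)$ is also a cover, by Lemma~\ref{paths}(2) and maximality. If $a\in\NE(P)\setminus A$, we replace $e$ by $a$ and redefine $A'$ and $f$ accordingly. Thus either $a\in B$ or $a\in A'$.

Put $\eps=\eps_{sa}$ and $\beta=t_s-t_a$. Since $\deg f$ divides $\xi$, Lemma~\ref{euler}(2) provides a defining minor $f'$, taken at some corner $Q$, such that
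\[
f'\ne0\text{ in }V(\eps),\qquad \deg f'\equiv\gamma\deg f\pmod\beta
\]
for a scalar $\gamma\neq0$. Look at the coefficients of one dot in $A'\setminus a$ and one dot in $B\setminus a$; both sets are nonempty because $k\ge 2$. The first dot is northeast of the second, so $\gamma=1$. Also, the maximal dot $s$ cannot index a column of $f'$. Therefore
\begin{equation}\label{twodeg}
\deg f'=\deg f\quad\text{or}\quad\deg f'=\deg f+\beta .
\end{equation}

\smallskip\noindent
{\it Step 3: the case $a\in B$.}
The second degree in \eqref{twodeg} would have coefficient $-2$ at $t_a$, so $f'=[A'|B]_Q$. Since $e\in\NE(Q)$ and $s\succ e$, we have $s\in\NE(Q)$. The Laplace relation for the rows $A'\cup s$, with column $a$ repeated, reads
\[
m^Q_{sa}\,f'=\sum_{c\in A'}\pm\, m^Q_{ca}\,[(A'\setminus c)\cup s\,|\,B]_Q .
\]
At $\eps$ we have $m^Q_{sa}=1$ and $m^Q_{ca}=0$ for $c\in A'$. Thus $f'=0$ in $V(\eps)$, a contradiction.

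\smallskip\noindent
{\it Step 4: the case $a\in A'$.}
Put $D=A'\cup s$ and $\Delta_c=[D\setminus c\,|\,B]_P$. By \eqref{twodeg}, the minor $f'$ has columns $B$, and its rows are $D\setminus s$ or $D\setminus a$. Substitute \eqref{otherrow} into $f'$. All entries involved vanish at $\eps$, and $k\ge2$, so changing them by elements of $I$ changes the determinant by an element of $\m_\eps I$. Hence the class of $f'$ in $V(\eps)$ is a combination of minors $[A''|B]_P$ whose degrees are congruent to $\deg f$ modulo $\beta$. These minors are $\Delta_s$ and $\Delta_a$, so one of the two is nonzero in $V(\eps)$.

Lemma~\ref{rows} now gives a nontrivial relation $\sum_{c\in D}h_c\rho_c=0$ with $\deg h_c=l\beta+t_s-t_c$ for some $l\ge0$. Each $h_c$ is divisible by $z_{sa}^l$, by Lemma~\ref{paths}(1) and because $(s,a)$ is a cover. Cancelling gives a nontrivial relation
\[
\sum_{c\in D}\pi_c\rho_c=0,\qquad \deg\pi_c=t_s-t_c .
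\]
The constant $\pi_s$ is zero by \eqref{star}. No proper subset of the rows $\rho_c$, $c\in A'$, is dependent over $R$: its maximal minors would lie in $I$, and then $f$ would lie in $\m I$. Hence $\pi_c\neq0$ in $R$ for all $c\in A'$.

Let $b_0$ be the northernmost dot of $B$. As $f\notin\m I$, there is $c_0\in A'$ with $z_{c_0b_0}\notin I$. Lift the $\pi_c$ to homogeneous elements of $S$. Then $\sum_{c\in A'}\pi_cz_{cb_0}$ is an element of $I$ of degree $t_s-t_{b_0}$, and its derivative with respect to $z_{c_0b_0}$ is $\pi_{c_0}\notin I$. By Lemma~\ref{paths}(4), the variable $z_{c_0b_0}$ must occur in $m^H_{cb_0}$ for some hole $H=(p',q')$ and some $c\preceq s$. In particular $s\in\NE(H)$.

Write $P=(p,q)$. If $q'<q$, then $\NW(H)$ is disjoint from $\NE(P)$. This forces $c=c_0$, and then $z_{c_0b_0}\in I$ by Step 1, which is false. So $q'\ge q$. By the choice of $b_0$, all of $B$ lies in $\SW(H)$. Since $H$ is a hole, row $s$ of $M^H$ vanishes in $R$. Now \eqref{otherrow} with $Q=H$ contradicts \eqref{star}.
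\end{proof}

\begin{lemma}\label{large}
The product of the degrees of the full members of $\G$ of size at least two divides $\xi$.
\end{lemma}

\begin{proof}
Let $g=[A|B]_P$ be such a member. By Lemma~\ref{key}, $g=\det M^P$, so $P=(p,p)$ for some $p$. By \eqref{d}, exactly one $i\le p$ has $w(i)>p$. Put $Q=(i,w(i)-1)$. Then $\NE(Q)\subseteq A$, and $d(Q)=|\NE(Q)|-1$ by \eqref{d}.

Take $C,C'$ as in Lemma~\ref{compare}, and replace the rows $\NE(Q)$ of $M^P$ by the rows of $C'M^P=M^QC$. This does not change $g$ modulo $\m I$, and the maximal minors of the new rows lie in $I$. If $\NE(Q)\ne A$, Laplace expansion gives $g\in\m I$. So $\NE(Q)=A$, and the Cauchy--Binet formula gives $g\equiv\pm[A|B]_Q$ modulo $\m I$. Thus $[A|B]_Q$ is also a full minimal minor, and Lemma~\ref{key} shows that $i=w(i)-1$. Since $i\le p\le w(i)-1$, we obtain $w(p)=p+1$. By symmetry, $w(p+1)=p$.

Let $g_1,\dots,g_r$ be all the members in question, with corners $(p_j,p_j)$. The pairs $\{p_j,p_j+1\}$ are disjoint. Let $\widetilde w$ be obtained from $w$ by exchanging the entries in positions $p_j$ and $p_j+1$ for every $j$, and let $\widetilde I$ be the ideal of $N_{\widetilde w,v}$. The rank functions of $w$ and $\widetilde w$ differ only at the corners $(p_j,p_j)$. Therefore
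\[
I=\widetilde I+\langle g_1,\dots,g_r\rangle,\qquad \hgt\widetilde I=\ell(w)-r .
\]
The $g_j$ form a regular sequence on the Cohen--Macaulay ring $S/\widetilde I$, and hence $\xi=\xi_{\widetilde w}(v)\prod_j\deg g_j$.
\end{proof}

It remains to consider full minors of size one. Suppose that $n\ge3$ and that $\G$ contains one. Its degree is $t_s-t_b$, where $s$ and $b$ are the dots in the first and last rows, and no other dot is a source or a sink. Let $a$ be the dot in the second row. Since $a$ is not a source, $s\succ a$ and $z_{sa}\notin I$. The only path from $s$ to $a$ is $z_{sa}$, so $(s,a)$ is a live cover.

\begin{lemma}\label{small}
In this situation, the members of $\G$ of degrees $t_s-t_b$ and $t_a-t_b$ are linearly independent in $V(\eps_{sa})$.
\end{lemma}

\begin{proof}
Put $y=z_{sa}$, and let $\m'$ be generated by the other variables. Let $g$ and $f$ be $K$-linear combinations of the members of degree $t_s-t_b$ and $t_a-t_b$, respectively, and suppose that $g+f=0$ in $V(\eps_{sa})$. This space is the fiber at $y=1$ of the graded $K[y]$-module $I/\m'I$. So the homogeneous element $g+yf$ is torsion in that module, and for some $l\ge0$ we have
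\[
y^l(g+yf)=\sum_{h\in\G}\sigma_hh
\]
with homogeneous $\sigma_h\in\m'$. The dot $a$ is not a column of any defining minor, because that minor would be $y\notin I$. Moreover, $y$ is the only variable of negative $t_a$-degree. Hence $y^l$ divides every $\sigma_h$, and we may assume $l=0$. Then $g\in\m I$, so $g=0$.

We are left with a relation $\sum_h\tau_hh=0$ of degree $t_s-t_b$, with all $\tau_h\in\m$. For $h$ of degree $t_a-t_b$, the coefficient $\tau_h$ is $y$ times the coefficient of $h$ in $f$, since $\m'$ is zero in the degree of $y$. As in Lemma~\ref{paths}(4), only minors of size one occur in the relation, and none of them has degree $t_s-t_b$. Thus every $h$ that occurs and involves $b$ belongs to the set $\G'$ of members of $\G\cap I_s$ that involve $b$. Differentiating gives
\begin{equation}\label{grad}
\sum_{h\in\G'}\tau_h\,\frac{\partial h}{\partial z_{cb}}\in I\qquad\text{for all }c\succ b .
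\end{equation}

By (H2), $\G\cap I_s$ is a regular sequence generating $I_s$. Its members outside $\G'$ generate $I_s\cap S_b$, and those in $\G'$ are linear forms in the variables $z_{cb}$. The projection of $N_s$ that forgets these variables thus has as its generic fiber a linear space of codimension $|\G'|$, cut out by $\G'$. So the gradients in \eqref{grad} are linearly independent over the fraction field of $R$, and $\tau_h\in I$ for all $h\in\G'$. As $y\notin I$, we conclude that $f=0$.
\end{proof}

\section{Splitting characterizes complete intersections}\label{proof}

\begin{theorem}\label{isolated}
If $N_{w,v}$ is lci away from the origin and $\xi_w(v)$ splits, then $N_{w,v}$ is a complete intersection.
\end{theorem}

\begin{proof}
We argue by induction on $n$. For $n\le2$ the variety is smooth, so let $n\ge3$. Lemma~\ref{face} and the inductive hypothesis show that (H1) and (H2) hold. We must prove that $|\G|\le\ell(w)$.

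Distinct degrees of minors are coprime linear forms. By \eqref{nonfull} and Lemma~\ref{large}, $\xi$ is therefore divisible by the product of the degrees of all members of $\G$ other than the full ones of size one. If there are none of the latter, then $|\G|\le\deg\xi=\ell(w)$.

Otherwise, use the notation of Lemma~\ref{small}. Let $\G_1$ consist of the members of degree $t_s-t_b$ or $t_a-t_b$, and let $\G_2=\G\setminus\G_1$. Choose a basis of $V(\eps_{sa})$ consisting of $\ell(w)$ defining minors, and consider degrees modulo $t_s-t_a$. By Lemma~\ref{small}, at least $|\G_1|$ basis elements have degree $t_s-t_b$.

The degree of a member of $\G_2$ involves some dot other than $s,a,b$, so it is not a multiple of $t_s-t_b$ modulo $t_s-t_a$. The product of these degrees divides $\xi$. By Lemma~\ref{euler}(2) and unique factorization, at least $|\G_2|$ basis elements have a degree that is not a multiple of $t_s-t_b$. Hence $|\G_1|+|\G_2|\le\ell(w)$.
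\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lci locus of $\Omega_w$ is open and Borel-stable. If it contains $v$, then it contains every $u$ with $w\le u\le v$, and each $\xi_w(u)$ splits by Lemma~\ref{euler}(1).

Conversely, assume (2). By induction on $\ell(v)-\ell(w)$, the variety $\Omega_w$ is lci at every $u$ with $w\le u<v$. By Theorem~\ref{facts}, $N_{w,v}$ is lci away from the origin, and Theorem~\ref{isolated} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corMSV}]
The multidegree of $\X_w$ is $\Sch_w(x;y)$ \cite{KM05}, so it splits if $\X_w$ is a complete intersection. Conversely, suppose that it splits. Regard $w$ as an element of $S_{2n}$, which does not change $\Sch_w$. Each $\xi_w(u)$ with $u\ge w$ is a nonzero specialization of $\Sch_w$, so it splits. Hence $N_{w,v}$ is a complete intersection for every $v\ge w$. For $v=(n+1,\dots,2n,1,\dots,n)$, this variety is the original $\X_w$.
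\end{proof}

\begin{proof}[Proof of Corollary~\ref{corR}]
Clearly (1) implies (2). Assume (2). The class of the subscheme is a positive multiple of the class of $Y$. At a fixed point it restricts, as in Lemma~\ref{euler}, to the product of the weights of a regular sequence. This gives (3).

Assume (3). Write $Y$ as the intersection of $\Omega_w$ with an opposite Schubert variety, so that its fixed points form an interval $[w,v]$. This intersection is proper and reduced \cite{BK05}, and the class of $Y$ is the product of the two Schubert classes. Both factors therefore split at every $u\in[w,v]$. By Theorem~\ref{main}, applied also to the opposite flag, both Schubert varieties are lci at these points, and so is their proper intersection. The non-lci locus of $Y$ is closed, $T$-stable and without fixed points. Hence it is empty.
\end{proof}

\begin{example}\label{ex}
\begin{enumerate}
\item Let $w=2143$ and $v=4231$. Then $N_{w,v}$ is cut out by one variable and one quadric of rank four, and $\xi_w(v)=(t_4-t_1)^2$. So a product of roots can occur at a singular point.

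\item The multigrading is essential. Let $w=31542$, and put $u_i=x_{13}x_{i4}-x_{14}x_{i3}$ for $i=2,3$. The ideal of $\X_w$ has height five. It is generated by $x_{11}$, $x_{12}$ and the five $4\times4$ Pfaffians of the skew-symmetric matrix with upper triangle
\[
\begin{pmatrix}
0&0&x_{21}&x_{22}&u_2\\
 &0&x_{31}&x_{32}&u_3\\
 & &0&0&x_{41}\\
 & & &0&x_{42}\\
 & & & &0
\end{pmatrix}.
\]
The Pfaffians have degrees $2,2,2,3,3$. By the Buchsbaum--Eisenbud resolution \cite{BE77}, $\X_w$ is not a complete intersection, and the numerator of its standard graded Hilbert series is
\[
(1-\lambda)^2(1-3\lambda^2-2\lambda^3+2\lambda^3+3\lambda^4-\lambda^6)=(1-\lambda)^2(1-\lambda^2)^3 .
\]
This is also the numerator for a complete intersection of two linear forms and three quadrics.

\item Theorem~\ref{main} does not extend to all Lie types. The Schubert surface in the adjoint variety of $G_2$ is the cone over a twisted cubic, which is not lci at its vertex. The equivariant multiplicity there is $3/\alpha\beta$, where $\alpha$ and $\beta$ are the weights of the two invariant lines. The other fixed points are smooth. Thus the class of this surface splits at each of its fixed points.
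\end{enumerate}
\end{example}

\end{document}
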